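# The Ramsey property and MAD families without choice

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove in ZF, with no choice principle, that the Ramsey property rules out infinite MAD families. This removes countable choice from the theorem of He, Luo and Zhang and answers their question about Dedekind-finite MAD families. The partition relation ω → [ω]^ω_ω already suffices. If all sets are Ramsey, the conclusion also survives adding a generic ultrafilter. We prove choice-free versions for the ideals ED, ED_fin and Fin^α, and show that every analytic MAD family modulo the density zero ideal is countable. In contrast, we construct an F_σ ideal that has a Borel MAD family of size continuum.

## 1. Introduction

A *cube* is a set [H]^ω with H ⊆ ω infinite. A subset of [ω]^ω is *Ramsey* if it contains a cube or is disjoint from one.

Let I be a proper ideal on a countable set, containing the finite sets. Sets outside I are *positive*, and I⁺ is the family of positive sets. A family 𝒜 ⊆ I⁺ is *I-almost disjoint* if distinct members have intersection in I. It is *I-MAD* if, in addition, every positive set has positive intersection with some member. "MAD" means Fin-MAD.

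### Previous results

Mathias [M] proved that no infinite MAD family is analytic, and asked whether the Ramsey property for all sets excludes infinite MAD families. Törnquist [T] showed that there are none in Solovay's model, and Neeman and Norwood [NN] that there are none under AD⁺. Schrittesser and Törnquist answered Mathias's question assuming dependent choice and Ramsey uniformization [ST1], and extended their result to the iterated Fréchet ideals Fin^α [ST2].

The best previous result is due to He, Luo and Zhang [HLZ]. They call a pointclass *good* if it contains the clopen sets and is closed under countable unions, countable intersections, finite products, and continuous images and preimages. Their main theorem is:

> (ZF + CC_ℝ) If all sets in a good pointclass Γ are Ramsey, then Γ contains no infinite MAD family.

They prove the same for ED, ED_fin and Fin^α. Their argument starts from a sequence of distinct members of the family, so in ZF it excludes only Dedekind-infinite families. Their earlier note [HLZ0] states the result in ZF without this proviso. The later paper [HLZ] adds the proviso and leaves the following questions open.

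* **Question 7.3.** Is it consistent with ZF that all sets are Ramsey and there is an infinite Dedekind-finite MAD family?
* **Question 7.8(1).** Is every F_σ ideal dichotomously coded by a Borel operator? By [HLZ, Proposition 6.2], this would exclude infinite analytic I-MAD families for every F_σ ideal I.
* **Question 7.8(2).** Is there an uncountable analytic MAD family modulo the density zero ideal 𝒵?

### New results

All three answers are negative.

Throughout, "Borel" means having a Borel code. Let Σ(𝒜) consist of the sets

{x ∈ [ω]^ω : (x, s) ∈ R for some finite sequence s of members of 𝒜},

where R is Borel. Every good pointclass containing 𝒜 includes Σ(𝒜).

**Theorem A (ZF).** *Let 𝒜 be an infinite MAD family. There is a sequence of pairwise disjoint sets C_j ∈ Σ(𝒜), j ∈ ω, each of which meets every cube. Consequently:*

1. *If all sets in a good pointclass Γ are Ramsey, then Γ contains no infinite MAD family.*
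2. *If ω → [ω]^ω_ω, that is, every colouring of [ω]^ω with countably many colours omits a colour on some cube, then there is no infinite MAD family.*

**Theorem B (ZF).** *If all sets are Ramsey, then 𝒫(ω)/Fin forces that there is no infinite MAD family.*

This extension contains a nonprincipal ultrafilter, so the Ramsey property fails in it. When the ground model is Solovay's model, the conclusion is known from Larson and Zapletal [LZ, Chapter 14]. Theorem B needs only the Ramsey property.

**Theorem C (ZF).** *Let Γ be a good pointclass all of whose sets are Ramsey.*

1. *If I is ED, ED_fin or Fin^α (1 ≤ α < ω₁), every I-MAD family in Γ is finite.*
2. *If CC_ℝ holds or Γ is closed under complements, every 𝒵-MAD family in Γ is countable.*

Analytic sets are Ramsey by Silver's theorem, so in ZFC every analytic 𝒵-MAD family is countable. This is sharp, because countably infinite 𝒵-MAD families exist [FS].

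**Theorem D (ZF).** *There is an F_σ ideal I on ω with a Borel I-MAD family of size continuum.*

So Theorem A does not extend to all F_σ ideals. Theorem D also refutes the assertion for arbitrary F_σ ideals in the preprint version of [BST] (arXiv:1810.03016, Theorem 3.1). The abstract of the journal version makes that assertion only for iterated Fubini products of Fin.

### Conventions

We work in ZF. For infinite X, x ⊆ ω, let X(i) be the i-th element of X, counting from 0, and let X[x] = {X(i) : i ∈ x}. The *pairs* of y ∈ [ω]^ω are (y(2i), y(2i+1)), i ∈ ω. We write X ⊆_I Y for X∖Y ∈ I.

Whenever a recursion chooses an integer or a finite object, it takes the least suitable one in a fixed enumeration.

The class Σ(𝒜) is closed under preimages by the maps x ↦ H[x]. So if all its sets are Ramsey, homogeneous sets can be found inside any given infinite H.

## 2. Producing a sequence of members

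The first lemma uses the familiar device of comparing an invariant of x with the first elements of x. Call ℓ : [ω]^ω → ω ∪ {∞} a *length function* if:

* ℓ is invariant under finite changes, and
* for every infinite H and every k there is x ∈ [H]^ω with ℓ(x) ≥ k.

**Lemma 1.** *If a length function ℓ never takes the value ∞, then each set*

C_j = {x : exactly j elements of x are less than ℓ(x)}

*meets every cube. In particular {x : ℓ(x) > min x} is not Ramsey.*

*Proof.* Given H and j, take x ⊆ H with ℓ(x) > H(j). Replace the part of x below ℓ(x) by {H(i) : i < j}. This does not change ℓ, so the resulting subset of H lies in C_j. Finally, {x : ℓ(x) > min x} is the complement of C_0 and contains C_1. ∎

The next construction attaches to each x a canonical sequence of members of 𝒜, which can only get longer as x shrinks.

Let I be a Borel ideal on a countable set S. A *thinning map* is a Borel map Θ : I⁺ × [ω]^ω → I⁺ such that Θ(X,x) ⊆ X and

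x′ ⊆* x implies Θ(X,x′) ⊆_I Θ(X,x).

Let 𝒜 be an infinite I-almost disjoint family. Define the *run* of x in 𝒜 recursively. Given A_0, …, A_{n−1} ∈ 𝒜, put

X_n = S ∖ (A_0 ∪ … ∪ A_{n−1}).

This set is positive because 𝒜 is infinite. If some A ∈ 𝒜 satisfies Θ(X_n,x) ⊆_I A, let A_n = A. Otherwise the run stops.

Since Θ(X_n,x) is positive, there is at most one such A. Since Θ(X_n,x) ⊆ X_n, this A differs from A_0, …, A_{n−1}. The run is therefore a uniquely determined sequence of distinct members of 𝒜. Let ℓ(x) ∈ ω ∪ {∞} be its length.

**Lemma 2.** *Suppose that*

(∗) *for all X ∈ I⁺ and H ∈ [ω]^ω there are x ∈ [H]^ω and A ∈ 𝒜 with Θ(X,x) ⊆_I A.*

*Then ℓ is a length function. If also all sets in Σ(𝒜) are Ramsey, then 𝒜 is Dedekind-infinite.*

*Proof.* If x′ ⊆* x, induction on n shows that the run of x′ extends the run of x. In particular ℓ is invariant under finite changes.

If ℓ(x) = n is finite, applying (∗) to X_n and x gives x′ ⊆ x with ℓ(x′) > n. By induction on k, every cube contains a set of length at least k. So ℓ is a length function.

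The set {x : ℓ(x) > min x} belongs to Σ(𝒜), with the first 1 + min x terms of the run as witness. If it is Ramsey, Lemma 1 gives an x whose run is infinite. ∎

## 3. Proofs of Theorems A and B

In this section I = Fin and Θ(X,x) = X[x].

### Proof of Theorem A

**Case 1: 𝒜 is Dedekind-finite.** Condition (∗) follows from maximality: take A ∈ 𝒜 meeting X[H] infinitely, and let x = {i ∈ H : X(i) ∈ A}. So ℓ is a length function. It is finite everywhere, because 𝒜 is Dedekind-finite. Take the sets C_j of Lemma 1.

It remains to see that C_j ∈ Σ(𝒜). By maximality and almost disjointness, an infinite set Y is almost contained in no member of 𝒜 exactly when some B ∈ 𝒜 makes both Y∩B and Y∖B infinite. Thus ℓ(x) = n is witnessed by the run A_0, …, A_{n−1} together with such a B for Y = X_n[x]. These are Borel conditions on x and finitely many members of 𝒜.

**Case 2: there is a sequence of distinct A_n ∈ 𝒜.** Here we use the coding of [HLZ]. The sets D_n = A_n ∖ ⋃_{i<n} A_i are infinite and pairwise disjoint. Put

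Φ(y) = {D_n(k) : (n,k) is a pair of y}.

This is an infinite set with finite intersection with every A_n.

Let C_j consist of those y for which Φ(y) is covered by j+1 distinct members of 𝒜, each meeting Φ(y) infinitely. These must be all the members that meet Φ(y) infinitely. Hence the C_j are pairwise disjoint. Clearly C_j ∈ Σ(𝒜).

Fix H. Call a set B *H-frequent* if there are n < k in H, with n arbitrarily large, such that D_n(k) ∈ B.

Suppose B_0, …, B_{r−1} ∈ 𝒜 are not among the A_n, where r ≥ 0. Their union meets each D_n finitely, so there is y ⊆ H with Φ(y) disjoint from it. By maximality some B_r ∈ 𝒜 meets Φ(y) infinitely. Then B_r is H-frequent, differs from the earlier B_i, and is not among the A_n.

We thus obtain distinct H-frequent B_0, …, B_j ∈ 𝒜. Choose successive pairs (n,k) from H so that the points D_n(k) lie in B_0, …, B_j in cyclic order. The resulting y ⊆ H belongs to C_j.

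In both cases C_0 is not Ramsey, which gives (1). Giving C_j colour j, and all remaining sets colour 0, gives (2). ∎

### Proof of Theorem B

We force with ([ω]^ω, ⊆*).

First, no reals are added. Given a condition p and a name ṙ for a subset of ω, let ℓ(x) be the supremum of those k for which p[x] decides ṙ ∩ k. This is a length function. By Lemma 1 it takes the value ∞, so some extension of p decides ṙ completely.

Suppose p forces that a name τ denotes an infinite MAD family. For x ⊆* p let 𝒜_x = {A : x ⊩ Ǎ ∈ τ}. These families are almost disjoint and grow as x shrinks. No finite subfamily has cofinite union. Since no reals are added:

(M) For every x ⊆* p and every infinite X, there are x′ ⊆ x and A ∈ 𝒜_{x′} with A ∩ X infinite.

*Step 1: some 𝒜_q is Dedekind-infinite.* Let ℓ(x,h) be the length of the run of h in 𝒜_x. The run is well defined because no finite subfamily has cofinite union. The value ℓ(x,h) is invariant under finite changes and does not decrease when x and h shrink. By (M), shrinking both makes it arbitrarily large.

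Write z_e = {z(2i) : i ∈ ω} and z_o = z∖z_e, and put

Q = {z ∈ [p]^ω : ℓ(z_e, z_o) > min z}.

Given H ⊆ p, take x, h ⊆ H with ℓ(x,h) > H(0). Let z begin with H(0), H(1) and continue alternately with elements of x and h. Then z ∈ Q.

So a homogeneous H ⊆ p satisfies [H]^ω ⊆ Q. Deleting initial pairs from H shows that ℓ(H_e, H_o) = ∞. Hence, for q = H_e, there is a sequence of distinct A_n ∈ 𝒜_q.

*Step 2: a non-Ramsey set.* Define Φ from these A_n as in Case 2 above. Write z⁰ = {z(3i) : i ∈ ω} and z¹ = z∖z⁰, and put

Q′ = {z ∈ [q]^ω : Φ(z¹) ⊆ A for some A ∈ 𝒜_{z⁰}}.

Fix H ⊆ q. The argument of Case 2, with two uses of (M) in place of maximality, gives x ⊆ H and distinct H-frequent B_0, B_1 ∈ 𝒜_x.

Choosing successive triples, we find z ⊆ H with z⁰ ⊆ x and Φ(z¹) ⊆ B_0. This z lies in Q′. We also find z ⊆ H with z⁰ ⊆ x such that Φ(z¹) meets both B_0 and B_1 infinitely. This z does not lie in Q′, because 𝒜_{z⁰} is almost disjoint and contains B_0 and B_1.

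So no H ⊆ q is homogeneous for Q′, a contradiction. ∎

## 4. Proof of Theorem C(1)

We treat two kinds of ideals together. In each case the underlying set S is divided into columns indexed by ω. We define *r-pieces* for r ≥ 1, and a thinning map Θ.

**ED and ED_fin.** Here S is ω×ω or {(c,j) : j ≤ c}, with columns given by the first coordinate. A set is in the ideal if, outside finitely many columns, its intersections with the columns have bounded size. An *r-piece* is a subset of one column with at least r elements.

For positive X, recursively take columns c_0 < c_1 < … such that X has at least k points in column c_k. For j < k, let g_X(j,k) be the j-th of these points. Put

Θ(X,H) = {g_X(j,k) : j < k, both in H}.

This is a positive subset of X. If H′ ⊆* H, then outside finitely many columns Θ(X,H′)∖Θ(X,H) has at most |H′∖H| points per column. So Θ is a thinning map.

**Tree ideals.** Let T ⊆ ω^{<ω} be a well-founded tree whose root is not a leaf, and in which every non-leaf t has all the successors t⌢i. Let S be its set of leaves.

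For X ⊆ S, a leaf is *X-positive* if it belongs to X. A non-leaf is *X-positive* if infinitely many of its immediate successors are. The ideal consists of those X for which the root is not X-positive. Each Fin^α has this form.

Column c consists of the leaves extending ⟨c⟩. An *r-piece*, for any r, is a subset p of a column c such that ⟨c⟩ is p-positive.

Let X be positive and u = {k_1 < … < k_l}. Start at the root, and at step i move to the k_i-th X-positive immediate successor of the current node. If all l steps are possible, call the final node t_X(u). This node determines u. Put

Θ(X,H) = {t_X(u) : u ⊆ H is finite and t_X(u) is a leaf}.

By induction on rank, each node t_X(u) with u ⊆ H is Θ(X,H)-positive. So Θ(X,H) is a positive subset of X. If H′ ⊆* H, then Θ(X,H′)∖Θ(X,H) lies in finitely many columns. So Θ is a thinning map.

In both cases:

* A set is positive exactly when, for every r, it contains r-pieces in infinitely many columns.
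* Θ(X,H) lies in columns of index at least min H.

**Lemma 3.** *Let I be one of these ideals, let 𝒜 be I-MAD, and suppose all sets in Σ(𝒜) are Ramsey. Given a sequence of positive sets X_n and an infinite H_0, there are H ∈ [H_0]^ω and A ∈ 𝒜 such that Θ(X_n,H) ⊆_I A for all but finitely many n ∈ H.*

*Proof.* For infinite H put Z_n^H = Θ(X_n, {k ∈ H : k > n}). Call Y *H-rich* if for every r there are infinitely many n ∈ H such that Y ∩ Z_n^H contains an r-piece.

**Claim.** There are Borel maps ψ_r (r ≥ 1) on [ω]^ω such that:

(a) ψ_r(y) is an r-piece, and its column tends to infinity with r.

(b) For every H and every sequence of H-rich sets Y_r, there is y ⊆ H with ψ_r(y) ⊆ Y_r for all r.

*Proof for ED and ED_fin.* Cut y into consecutive blocks, the r-th of size r+2. If that block is n < j_1 < … < j_r < k, put

ψ_r(y) = {g_{X_n}(j_i,k) : 1 ≤ i ≤ r}.

Then (a) is clear. For (b), richness of Y_r supplies a suitable r-th block in H above all earlier blocks.

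*Proof for tree ideals.* Enumerate the pairs (r,s), with r ≥ 1 and s ∈ ω^{<ω}, in order type ω so that (r,s) precedes every (r,s⌢i). Cut y into consecutive blocks in this order. The block for (r,∅) has two elements n_r < k_r. The block for (r,s), s ≠ ∅, has one element y_{r,s}. Define

u_{r,∅} = {k_r},  u_{r,s⌢i} = u_{r,s} ∪ {y_{r,s⌢i}}.

Write t_{r,s} = t_{X_{n_r}}(u_{r,s}) when this is defined. Let ψ_r(y) be the set of leaves among the nodes t_{r,s}.

If t_{r,s} is defined and is not a leaf, the nodes t_{r,s⌢i} are distinct immediate successors of it. By induction on rank, ψ_r(y) is a piece. Its column is at least k_r, which proves (a).

For (b), choose the blocks recursively from H, keeping every defined t_{r,s} positive for E_r = Y_r ∩ Z_{n_r}^H. At (r,∅) this is possible by richness.

At (r,s⌢i), suppose t_{r,s} is defined and is not a leaf. It has infinitely many E_r-positive immediate successors. Since E_r ⊆ Z_{n_r}^H, each has the form t_{X_{n_r}}(u_{r,s} ∪ {k}) with k ∈ H and k > max u_{r,s}. Take such a k above all earlier choices. If t_{r,s} is a leaf or is undefined, take any sufficiently large k ∈ H. This proves the Claim.

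Take H ⊆ H_0 homogeneous for

P = {y : there is A ∈ 𝒜 with ψ_r(y) ⊆ A for all r} ∈ Σ(𝒜).

*At most one member of 𝒜 is H-rich.* Suppose A ≠ B both are. Applying (b) with all Y_r = A gives a subset of H in P. Applying (b) with Y_r alternately A and B gives y ⊆ H for which ⋃_r ψ_r(y) meets both A and B positively, by (a). This y is not in P, contradicting homogeneity.

*If Y is H-rich, then Y∩A is H-rich for some A ∈ 𝒜.* Recursively choose increasing n_r ∈ H and increasing columns c_r so that the part p_r of Y ∩ Z_{n_r}^H in column c_r is an r-piece. The union of the p_r is positive, so some A ∈ 𝒜 meets it positively. Then, for each r, the set A ∩ p_m is an r-piece for infinitely many m. So Y∩A is H-rich.

The set S is H-rich, so exactly one A ∈ 𝒜 is H-rich. The set S∖A is not H-rich, since otherwise there would be a second such member. Hence Z_n^H∖A ∈ I for all but finitely many n ∈ H. Since Θ(X_n,H) ⊆_I Z_n^H, the lemma follows. ∎

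Now suppose 𝒜 ∈ Γ is an infinite I-MAD family. Lemma 3, applied to constant sequences, gives (∗). By Lemma 2 there is a sequence of distinct A_n ∈ 𝒜. Lemma 3 with X_n = A_n then gives one member of 𝒜 meeting infinitely many A_n positively. This contradiction proves Theorem C(1). ∎

## 5. Proof of Theorem C(2)

Put μ_k(X) = 2^{−k}|X ∩ [2^k, 2^{k+1})|, so that 𝒵 = {X : μ_k(X) → 0}. Let 𝒜 ∈ Γ be 𝒵-MAD. For distinct A_1, …, A_r ∈ 𝒜, almost disjointness gives

limsup_k Σ_i μ_k(A_i) ≤ 1.  (1)

**Lemma 4.** *Let ε > 0. Let X_n ⊆ ω and K_n ∈ [ω]^ω be sequences with μ_k(X_n) > ε for all k ∈ K_n. Then there are A ∈ 𝒜 and δ > 0 such that*

limsup_{k∈K_n} μ_k(A ∩ X_n) > δ  *for infinitely many n.*

*Proof.* Put ν_{n,j}(A) = μ_{K_n(j)}(A ∩ X_n). Let λ_y(A) be the lower limit of ν_{n,j}(A) along the pairs (n,j) of y. Consider

P = {y : λ_y(A) > 1/(1 + y(0)) for some A ∈ 𝒜} ∈ Σ(𝒜).

This set meets every cube. Indeed, given H, choose successive pairs (n,j) from H along which k = K_n(j) strictly increases. The union of the corresponding sets X_n ∩ [2^k, 2^{k+1}) is positive, so some A ∈ 𝒜 meets it positively. A subsequence y of these pairs has λ_y(A) > 0. Deleting enough initial pairs puts y in P.

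Hence there is H with [H]^ω ⊆ P. Put η = 1/(1 + H(0)), and for y ∈ [H]^ω let

E(y) = {A ∈ 𝒜 : λ_y(A) > η}.

Replacing the first pair of y by (H(0), H(1)) does not change λ_y, so E(y) is nonempty. By (1), it has at most 1/η elements. Fix y ⊆ H maximizing |E(y)|.

Suppose the lemma fails. Then for all sufficiently large n, all sufficiently large j satisfy ν_{n,j}(A) < η for every A in the finite set E(y). Build y′ ⊆ H by alternating pairs of y with pairs of this kind. Then E(y′) ∩ E(y) = ∅.

Let y″ consist of the pairs of y that were used. Then E(y″) ⊇ E(y) ∪ E(y′). Since E(y′) is nonempty, this contradicts the maximality of |E(y)|. ∎

It suffices to show that 𝒜_ε = {A ∈ 𝒜 : limsup_k μ_k(A) > ε} is finite for each ε > 0. Indeed, a countable union of finite sets of reals is countable in ZF, by the lexicographic order. Suppose 𝒜_ε is infinite.

**If CC_ℝ holds,** take a sequence of distinct A_n ∈ 𝒜_ε. Lemma 4 with X_n = A_n and K_n = {k : μ_k(A_n) > ε} contradicts almost disjointness.

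**If Γ is closed under complements,** we use a variant of the run. For finite F ⊆ 𝒜, put X_F = ω∖⋃F and K_F = {k : μ_k(X_F) > ε}. The set K_F is infinite, because 𝒜_ε has a member outside F. Put

G_n(F,x) = {A ∈ 𝒜 : liminf_{k∈K_F[x]} μ_k(A) > 1/(n+1)}.

This set grows as x shrinks, and by (1) it has at most n elements.

Call x *(n,F)-stable* if G_n(F,x′) = G_n(F,x) for all infinite x′ ⊆* x. Stability passes to almost subsets. Every infinite set has a stable subset, obtained by maximizing |G_n(F,x)|.

Given x, start with F_0 = ∅. If x is (n,F_n)-stable, put F_{n+1} = F_n ∪ G_n(F_n,x). Otherwise stop. Let ℓ(x) be the number of completed steps.

As in Lemma 2, shrinking x extends this sequence, and a finite sequence can always be made longer by shrinking x. So ℓ is a length function. The set {x : ℓ(x) > min x} is defined from 𝒜 and Borel relations by Boolean operations and quantifiers over integers and reals, so it belongs to Γ. By Lemma 1, some x has ℓ(x) = ∞.

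Apply Lemma 4 to X_n = X_{F_n} and K_n = K_{F_n}[x], obtaining A and δ. Take one of the resulting n with 1/(n+1) < δ. Then A ∈ G_n(F_n,x′) for some x′ ⊆ x, so A ∈ F_{n+1} by stability. Thus A ∩ X_m = ∅ for every m > n, contradicting the conclusion of Lemma 4. ∎

## 6. Proof of Theorem D

The construction borrows three ideas from Banach space theory: the coding of special sequences by Maurey and Rosenthal [MR], implicitly defined norms as in Schlumprecht's space [S], and constraints involving incomparable weights, as in work of Argyros and Motakis. No result from that theory is used.

### 6.1 The ideal and the family

For n ≥ 1 define recursively

b_n = Σ_{1≤r<n} 2^r N_r,  ε_n = 1/(4^n(b_n + 3)),  N_n = 2n/ε_n².

For r > s we have b_r ≥ N_s and ε_r ≤ ε_s/2. Also

Σ_{r≥1} 2^r ε_r ≤ 1/3,  N_s Σ_{r>s} 2^r ε_r ≤ 1.  (2)

Partition ω into intervals J_n (n ≥ 1) with |J_n| = 1/ε_n.

A *weight* is a finitely supported function f from ω to the nonnegative rationals. Write f(X) = Σ_{p∈X} f(p) and |f| = f(ω). Let W_n⁰ (n ≥ 1) be the smallest families of weights satisfying:

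* **(W1)** If E ⊆ J_n, then ε_n·1_E ∈ W_n⁰.
* **(W2)** Let 1 ≤ k ≤ N_n, and let m_1, …, m_k > n be distinct. If f_i ∈ W_{m_i}⁰ and |f_i| ≤ ε_n for each i, then ε_n(f_1 + … + f_k) ∈ W_n⁰.

List the supports of the members of W_n⁰ as a_{n,j} (j ∈ ω), each support appearing infinitely often. Let t_n (n ≥ 1) enumerate ω^{<ω} bijectively, and write ⊑ for "is an initial segment of". Put

a(m,m′) = a_{m,j} if t_m⌢j ⊑ t_{m′},

and put a(m,m′) = ∅ if there is no such j.

Define families W_n ⊆ W_n⁰ by the same two rules, adding to (W2) the requirement

supp(f_i) ∩ a(m_i,m_j) = ∅ for all i, j.  (3)

Induction on the rules gives three facts about f ∈ W_n:

* f·1_X ∈ W_n for every X ⊆ ω;
* f(p) ≤ ε_n for every p;
* |f| ≤ 2n.

Define

φ_n(X) = sup{f(X) : f ∈ W_n},  I = {X : sup_n φ_n(X) < ∞}.

Each φ_n is monotone, subadditive and lower semicontinuous, and φ_n(X) ≤ min(2n, |X|). So I is an F_σ ideal containing the finite sets. We show in §6.3 that it is proper.

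For z ∈ ω^ω put

A_z = ⋃{a_{n,j} : t_n⌢j ⊑ z},

and let 𝒜 = {A_z : z ∈ ω^ω, A_z ∉ I}.

### 6.2 Almost disjointness and Borelness

**Lemma 5.** *If t_s is not an initial segment of z, then φ_s(A_z) ≤ 1.*

*Proof.* For each n, j with t_n⌢j ⊑ z, fix a finite derivation, by (W1) and (W2), of a member of W_n⁰ with support a_{n,j}. These derivations form a forest. Each node u has a *type* m and a weight f_u ∈ W_m⁰. Leaves come from (W1). The children of any other node are the terms used in (W2).

There is at most one root of each type. Each node has at most one child of each type, and children have larger types than their parent. So the number c_n of nodes of type n satisfies c_n ≤ 1 + Σ_{r<n} c_r. Hence c_n ≤ 2^n.

We claim that for *every* s, and every g ∈ W_s whose support Y is contained in A_z,

|g| ≤ Σ_{u of type s} f_u(Y) + 2^{−s}.  (4)

We use induction on the derivation of g.

Suppose g comes from (W1), so g = ε_s·1_Y with Y ⊆ J_s ∩ A_z. Each p ∈ Y belongs to the support of a leaf u of the forest. This leaf has type s because p ∈ J_s, and f_u(p) = ε_s. So (4) holds.

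Now suppose g = ε_s(g_1 + … + g_k) comes from (W2) with (3), where g_i ∈ W_{m_i}. Call i *exceptional* if the forest has a root of type m_i whose support meets supp(g_i).

At most one index is exceptional. If i ≠ j both were, then t_{m_i} and t_{m_j} would both be initial segments of z, say with t_{m_i} the shorter. The support of the root of type m_i would then be a(m_i,m_j), contradicting (3).

An exceptional term has |g_i| ≤ ε_s ≤ 1. Apply the induction hypothesis to the other terms, and use Σ_i 2^{−m_i} ≤ 1. This gives

Σ_i |g_i| ≤ 2 + Σ_{u∈U} f_u(Y),

where U is the set of non-root nodes with type in {m_1, …, m_k}. Split U according to the type r of the parent.

* **r < s.** There are at most b_s such nodes, each with |f_u| ≤ 1. They contribute at most b_s.
* **r > s.** A parent of type r has at most k ≤ N_s children in U, each with |f_u| ≤ ε_r. By (2), these nodes contribute at most 1.
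* **r = s.** By (W2), these nodes contribute at most ε_s^{−1} Σ_{v of type s} f_v(Y).

Multiplying by ε_s and using ε_s(b_s + 3) = 4^{−s} proves (4).

Finally, suppose t_s is not an initial segment of z. Then no root has type s. Counting the nodes of type s by their parents gives

Σ_{u of type s} |f_u| ≤ Σ_{r<s} 2^r ε_r ≤ 1/3.

For any f ∈ W_s, apply (4) to g = f·1_{A_z}. This gives f(A_z) ≤ 1/3 + 1/2 < 1. ∎

If z ≠ z′, only finitely many t_s are initial segments of both. For every other s, Lemma 5 gives φ_s(A_z ∩ A_{z′}) ≤ 1. Since each φ_s is bounded,

A_z ∩ A_{z′} ∈ I whenever z ≠ z′.  (5)

Thus 𝒜 is I-almost disjoint, and z ↦ A_z is injective on {z : A_z ∉ I}.

If X ∉ I, then φ_n(X) > 1 for infinitely many n. By Lemma 5, X ∈ 𝒜 exactly when:

* X ∉ I;
* the nodes t_n with φ_n(X) > 1 are pairwise comparable;
* X = A_z, where z is the union of these nodes.

These conditions are Borel, so 𝒜 is Borel.

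### 6.3 Size and maximality

**Lemma 6.** *Let Y ⊆ ω and let M be infinite. Suppose φ_m(Y) ≥ 1 and Y ∩ a(m,m′) = ∅ for all m, m′ ∈ M. Then there are continuum many z with A_z ⊆ Y and A_z ∉ I.*

*Proof.* Fix n, and take N_n elements m > n of M. For each of them take f_m ∈ W_m, supported in Y, with |f_m| > ε_n. Delete points from its support one at a time until |f_m| ≤ ε_n. Each deletion removes at most ε_m ≤ ε_n/2, so at the end |f_m| ≥ ε_n/2.

Condition (3) holds by the hypothesis on Y. Therefore f = ε_n Σ_m f_m belongs to W_n, is supported in Y, and satisfies

|f| ≥ N_n ε_n²/2 = n.

Its support equals a_{n,j} for infinitely many j. Thus, for every n, infinitely many j satisfy

a_{n,j} ⊆ Y and φ_n(a_{n,j}) ≥ n.

Build z recursively, extending the current node t_n by either of the first two such j. Each of the continuum many resulting z has A_z ⊆ Y, and φ_n(A_z) ≥ n for infinitely many n. ∎

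Apply Lemma 6 to Y = ω and M = {m : t_m has length 1}. Here φ_m(ω) ≥ 1 by (W1), and all the sets a(m,m′) are empty. So I is proper, and by (5) the family 𝒜 has size continuum.

For maximality, let X ∉ I. Each φ_m is bounded, so there is an infinite M along which φ_m(X) → ∞. By Ramsey's theorem for pairs of integers, we may assume that the nodes t_m (m ∈ M) form an antichain or a chain.

*Antichain.* All the sets a(m,m′) with m, m′ ∈ M are empty. After discarding finitely many m, Lemma 6 gives a member of 𝒜 contained in X.

*Chain.* Let z ∈ ω^ω be the union of the chain. If X ∩ A_z ∉ I, then A_z belongs to 𝒜 and meets X positively.

Otherwise put Y = X∖A_z. By subadditivity, φ_m(Y) → ∞ along M. For m, m′ ∈ M we have a(m,m′) ⊆ A_z, so Y is disjoint from all these sets. After discarding finitely many m, Lemma 6 again gives a member of 𝒜 contained in X.

Thus every positive set meets a member of 𝒜 positively. This proves Theorem D. ∎
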